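\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\cH}{\mathcal H}

\title{Well-posedness of the hydrostatic Navier-Stokes equations\\ by a single weighted energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G\'erard-Varet, Masmoudi and Vicol proved local well-posedness of the hydrostatic Navier-Stokes equations for convex data of Gevrey class $\gamma\le 9/8$. We give a short proof, valid for $\gamma\le 5/4$. It rests on one energy estimate for the full vorticity, with an explicit weight that is small near the walls at high frequency. No boundary layer corrector is needed. We allow for a mean pressure gradient, without which convexity and the compatibility conditions cannot hold together.
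\end{abstract}

\section{Introduction}

We consider the hydrostatic Navier-Stokes equations in the channel $\Omega=\T\times(0,1)$, $\T=\R/\Z$:
\begin{subequations}\label{HNS}
\begin{align}
\pa_t u+u\pa_x u+v\pa_y u+\pa_x p+G-\pa_y^2u&=0,\\
\pa_y p=0,\qquad \pa_x u+\pa_y v&=0,\\
u\vert_{y=0,1}=v\vert_{y=0,1}&=0.
\end{align}
\end{subequations}
The velocity $(u,v)$ and the pressure $p$ are periodic in $x$, and the constant $G\in\R$ is a prescribed mean pressure gradient. The viscosity has been set to $1$ by rescaling time and velocity. The system is the thin domain limit of the Navier-Stokes equations \cite{LL,PZZ}.

Since $v=-\int_0^y\pa_xu$, the nonlinearity loses one derivative in $x$. For general profiles, analytic regularity is needed to compensate for this loss \cite{Renardy}. Convex profiles behave better. In the inviscid case they give well-posedness in Sobolev spaces \cite{Brenier,Grenier,MW}, by the \emph{hydrostatic trick}: one tests the equation for a derivative of the vorticity $\omega=\pa_yu$ against that derivative divided by $\pa_y\omega$, and the worst term integrates to zero. With viscosity the same computation produces a wall term containing $\pa_xp$, and a derivative is lost again.

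G\'erard-Varet, Masmoudi and Vicol \cite{GMV} overcame this difficulty in Gevrey class $9/8$. They subtract from $\omega$ a boundary layer corrector, estimate it by Fourier transform in time, and bound its boundary datum in terms of the remainder. They then apply the hydrostatic trick to the remainder, repeat the scheme for $\pa_t\omega$, and propagate convexity by a maximum principle. Wang, Wang and Zhang \cite{WWZ} used the same corrector to justify the thin domain limit. The exponent $3/2$ was later reached with more elaborate decompositions into slip solutions and correctors. G\'erard-Varet, Iyer and Maekawa \cite{GIM} did so for the linearization around a shear flow. Wang and Wang \cite{WW} did so for the thin domain limit, and they indicate, omitting the details, that their argument also gives nonlinear well-posedness in that class.

The purpose of this paper is to show that, for $\gamma\le5/4$, the vorticity need not be decomposed at all. It suffices to insert in the hydrostatic trick the weight
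\begin{equation}\label{defm}
m(y,k)=\min\Big\{1,\ \delta+\frac{d}{\delta}\Big\}^2,\qquad d=y(1-y),\qquad \delta=(1+|k|)^{-1/5},
\end{equation}
where $k$ is the frequency in $x$. The resulting estimate gives both the a priori bound and uniqueness. The control of $\pa_t\omega$ and the persistence of convexity then follow from linear parabolic regularity.

Several ingredients are borrowed. Besides the hydrostatic trick, we take from \cite{GMV} the vorticity formulation, the regularization by $\eps\pa_x^2$, and the insight that a shrinking Gevrey radius confines the effect of the walls to a thin layer. Our commutator bound is a weighted version of a standard one, see \cite[Section 2]{WWZ}. Frequency dependent wall weights for the vorticity occur in the stability theory of Couette flow \cite{CLWZ}. Closest to ours are the weights of G\'erard-Varet, Maekawa and Masmoudi \cite{GMM}, which enter the hydrostatic trick and depend on the number of derivatives. There they handle degenerate concavity under slip conditions, and no-slip is recovered afterwards by correctors. What appears to be new here is a weight for which the estimate closes directly under the no-slip condition.

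\section{Main result and strategy}

For $\gamma\ge1$ and $\tau>0$ we use the Gevrey norm of \cite{GMV},
\[
\norm{f}_{\gamma,\tau}^2=\sum_{j\ge0}\tau^{2j}(j!)^{-2\gamma}\norm{\pa_x^jf}_{L^2(\Omega)}^2 .
\]

\begin{theorem}[\bf Well-posedness for convex Gevrey data]\label{thm}
Let $1\le\gamma\le5/4$, $\tau^0>\tau_1>0$ and $G\in\R$. Assume that
\[
\norm{\pa_yu_0}_{\gamma,\tau^0}+\norm{\pa_y^3u_0}_{\gamma,\tau^0}<\infty,\qquad \inf_\Omega\pa_y^2u_0>0,
\]
that $\pa_x\int_0^1u_0\,dy=0$ and $u_0\vert_{y=0,1}=0$, and that
\begin{equation}\label{compat}
\pa_y^2u_0\vert_{y=0,1}=G+\int_0^1\big(\pa_y^2u_0-\pa_xu_0^2\big)\,dy-\int_\Omega\pa_y^2u_0 .
\end{equation}
Then for some $T>0$ system \eqref{HNS} has a solution with datum $u_0$ such that
\begin{equation}\label{concl}
\sup_{[0,T]}\big(\norm{\pa_yu}_{\gamma,\tau_1}+\norm{\pa_y^3u}_{\gamma,\tau_1}\big)<\infty,\qquad \inf_{[0,T]\times\Omega}\pa_y^2u>0 .
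\end{equation}
It is unique among all solutions with $\sup_{[0,T]}\norm{\pa_yu}_{\gamma,\tau}<\infty$ for some $\tau>0$.
\end{theorem}

\noindent Let us comment on the statement.
\begin{itemize}
\item The case $G=0$, $\gamma\le9/8$ contains Theorem 2.1 of \cite{GMV} (we refer to the arXiv version of April 2018). Our method does not reach the exponent $3/2$ of \cite{GIM,WW}.

\item The constant $G$ is included for the following reason. Integrating \eqref{compat} in $x$ gives $\int_\T\pa_y^2u_0(x,0)\,dx=G$, so that convexity forces $G>0$. Read literally, with periodic pressure and $G=0$, the hypotheses are therefore satisfied by no datum. We make no use of this fact: the proof treats all values of $G$ alike.

\item For $G>0$ there are many admissible data. Take $\chi_1,\chi_2\in C_c^\infty(0,1)$ orthonormal in $L^2$ and orthogonal to $1$ and $y(1-y)$, and take any real function $\phi$ of Gevrey class $\gamma$ on $\T$. Then
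\[
u_0=-\tfrac G2\,y(1-y)+\alpha\big(\chi_1(y)\cos\phi(x)+\chi_2(y)\sin\phi(x)\big)
\]
satisfies all the hypotheses for small $\alpha$ and some $\tau^0$, because $\int_0^1u_0^2\,dy$ is constant.
\end{itemize}

\noindent{\bf Strategy of the proof.} To motivate \eqref{defm}, consider one frequency $k\gg1$ of the linearization around a convex shear flow $U(y)$. Letting the Gevrey radius decrease at speed $\beta$ creates a damping $\beta k^{1/\gamma}$. We test the vorticity equation against $m^2\omega/U''$, where $m$ rises from $\delta^2$ at the wall to $1$ at distance about $\delta$. Three errors appear, each a multiple of $\norm{m\omega}^2$ once the dissipation has been used.
\begin{itemize}
\item The hydrostatic cancellation fails only in the layer where $m$ varies. The stream function is $O(\delta)$ there, and the cost is $k\delta$.
\item The commutator of $m$ with the diffusion costs $|\pa_ym/m|^2\les\delta^{-4}$.
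\item The pressure gradient has size $k\norm{u}\les k\norm{m\omega}$, and in the wall term it is multiplied by $m\vert_{y=0,1}=\delta^2$. After the trace inequality, the cost is $(k\delta^2)^{4/3}$.
\end{itemize}
For $\delta=k^{-1/5}$ all three costs equal $k^{4/5}$, and the damping absorbs them if $\gamma\le5/4$. Section~\ref{sec:main} carries out this computation for the nonlinear system, assuming convexity and some low order bounds. Section~\ref{sec:dt} recovers these assumptions, and Section~\ref{sec:proof} constructs the solution.

\section{Preliminaries}

\subsection{Norms and notation}

Set $\sigma=1/\gamma\in[4/5,1]$. We write $\hat f_k$, $k\in2\pi\Z$, for the Fourier coefficients in $x$, and $\Lambda$ for the multiplier $\jb k=1+|k|$. The norm and scalar product of $L^2(\Omega)$ are $\norm\cdot$ and $(\cdot,\cdot)$. Fix
\[
a_1=\gamma\tau_1^\sigma<a_0<\gamma(\tau^0)^\sigma .
\]
For a radius $a\in[0,a_0]$ and $s\ge0$, let
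\[
|f|_s=\norm{\Lambda^se^{a\Lambda^\sigma}f}_{L^2_x},\qquad \norm f_s=\norm{\Lambda^se^{a\Lambda^\sigma}f}.
\]
The radius will have the form $a(t)=a(0)-\beta t$ with $\beta\ge0$, and norms at time $t$ are taken with radius $a(t)$. Constants implied by $\les$ depend only on $\gamma$, $a_0$ and $s$.

The norm $\norm\cdot_{\gamma,\tau}$ has the Fourier weight $\big(\sum_j(\zeta^j/j!)^{2\gamma}\big)^{1/2}$, where $\zeta=(\tau|k|)^\sigma$. This weight lies between $((1-\theta)e^{\theta\zeta})^\gamma$ and $e^{\gamma\zeta}$ for every $\theta\in(0,1)$. Hence
\begin{equation}\label{compare}
\norm f_{\gamma,\tau}\le\norm f_0\ \text{ if }a\ge\gamma\tau^\sigma,\qquad \norm f_s\le C_{s,a,\tau}\norm f_{\gamma,\tau}\ \text{ if }a<\gamma\tau^\sigma .
\end{equation}
In particular $\norm{\pa_y^ju_0}_s<\infty$ at radius $a_0$, for all $s$ and $j\le3$.

Since $\jb k^\sigma$ is subadditive, the Cauchy-Schwarz and Young inequalities give, for $s\ge1$,
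\begin{equation}\label{prod}
\sum_k\jb k^{s-1}e^{a\jb k^\sigma}|\hat f_k|\les|f|_s,\qquad |fg|_s\les|f|_s|g|_1+|f|_1|g|_s .
\end{equation}
In the variable $y$ we use
\begin{equation}\label{trace}
\sup_y|f|_s^2\le\norm f_s^2+2\norm f_s\norm{\pa_yf}_s,\qquad\text{and}\qquad \sup_y|f|_s\le\norm{\pa_yf}_s\ \text{ if }f\vert_{y=0}=0 .
\end{equation}

\subsection{The hydrostatic Stokes operator}

Let $\cH=\{f\in L^2(\Omega):\pa_x\int_0^1f\,dy=0\}$ and $V=\{f\in\cH:\pa_yf\in L^2,\ f\vert_{y=0,1}=0\}$. The orthogonal projection on $\cH$ is $Pf=f-\int_0^1f\,dy+\int_\Omega f$. Let $S=-P\pa_y^2$ be the self-adjoint operator on $\cH$ associated with the form $\norm{\pa_yf}^2$ on $V$. It acts separately on each Fourier mode, with compact resolvent there, and $S\ge\pi^2$. So $\cH$ has an orthonormal basis of eigenfunctions of the form $e^{ikx}\varphi(y)$. We have
\[
\norm{S^{1/2}f}_s=\norm{\pa_yf}_s,\qquad \norm{S^{-1/2}P\pa_yf}_s\le\norm f_s,\qquad \norm{\pa_y^2f}_s\les\norm{Sf}_s .
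\]
The second bound is dual to the first. For the third, note that on a mode $k\neq0$ the function $\pa_y^2f+Sf$ is constant in $y$. Testing against $y(1-y)$ shows that it equals $6\int_0^1y(1-y)Sf\,dy$.

\begin{lemma}\label{lem:stokes}
Let $\eps\ge0$, and let $\pa_tz+Sz-\eps\pa_x^2z=f$ on $[0,T]$, coefficient by coefficient in the eigenbasis. Then
\begin{align}
\sup_{[0,T]}\norm{S^{j/2}z}_s^2+\int_0^T\norm{S^{(j+1)/2}z}_s^2&\les\norm{S^{j/2}z(0)}_s^2+\int_0^T\norm{S^{(j-1)/2}f}_s^2,\qquad j=0,1,\label{stokes}\\
\eps\sup_{[0,T]}\norm{\pa_xz}_s^2&\les\eps\norm{\pa_xz(0)}_s^2+\int_0^T\norm f_s^2 .\label{stokeseps}
\end{align}
\end{lemma}

\begin{proof}
Fix an eigenfunction with eigenvalue $\lambda$ and frequency $k$. Let $c$ and $h$ be the coefficients of $z$ and $f$, multiplied by $\jb k^se^{a(t)\jb k^\sigma}$. Then $c'+(\lambda+\eps k^2+\beta\jb k^\sigma)c=h$, so that
\[
(|c|^2)'+(\lambda+\eps k^2)|c|^2\le|h|^2/(\lambda+\eps k^2).
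\]
Multiply by $\lambda^j$ or by $\eps k^2$, integrate in time, and sum.
\end{proof}

For $u,u'\in V$ put $N(u,u')=u\pa_xu'+v\pa_yu'$, where $v=-\int_0^y\pa_xu$. By \eqref{prod} and \eqref{trace}, for $s\ge1$,
\begin{equation}\label{bilinear}
\norm{N(u,u')}_s\les Z_s(u)Z_1(u')+Z_1(u)Z_s(u'),\qquad Z_s(u):=\norm{\pa_xu}_s+\norm{\pa_yu}_s\les\norm{\pa_yu}_{s+1}.
\end{equation}
We shall study, for $\eps\in[0,1]$, the equation
\begin{equation}\label{HNSeps}
\pa_tu+Su-\eps\pa_x^2u=-PN(u,u)-G,\qquad u(t)\in V .
\end{equation}
For $\eps=0$ this is \eqref{HNS}, with $\pa_xp=(1-P)(\pa_y^2u-N(u,u))$.

We call $z:[0,T]\to V$ \emph{regular} if $w=\pa_yz$ satisfies, for every $s$,
\[
\mathcal K_s(w):=\sup_{[0,T]}\big(\norm w_s+\norm{\pa_yw}_s+\norm{\pa_y^2w}_s+\norm{\pa_tw}_s\big)+\Big(\int_0^T\norm{\pa_t\pa_yw}_s^2\Big)^{1/2}<\infty .
\]
Let $u$ be a regular solution of \eqref{HNSeps}. We differentiate the equation in $y$, and also evaluate it at the walls, using $\int_0^1N(u,u)\,dy=\pa_x\int_0^1u^2dy$. With $\omega=\pa_yu$ and $\tilde\omega=\omega-\int_\T\omega\,dx$, this gives
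\begin{subequations}\label{vort}
\begin{align}
&(\pa_t-\pa_y^2-\eps\pa_x^2)\omega+u\pa_x\omega+v\pa_y\omega=0,\label{vorta}\\
&\pa_y\omega\vert_{y=0,1}=G+\tilde\omega\vert_{y=1}-\tilde\omega\vert_{y=0}-\pa_x\int_0^1u^2\,dy .\label{vortb}
\end{align}
\end{subequations}

\subsection{The wall weight}

The weight $m$ in \eqref{defm} is Lipschitz in $y$ and in $k\in\R$. Directly from the formula,
\begin{equation}\label{mprop}
\max\{\delta^2,4d\}\le m\le1,\qquad m\vert_{y=0,1}=\delta^2,\qquad |\pa_ym|\le2\delta^{-2}m,\qquad |\pa_km|\le\tfrac25\jb k^{-1}m .
\end{equation}
Let $M$ be the Fourier multiplier in $x$ with symbol
\[
M(t,y,k)=m(y,k)\,\jb k^7e^{a(t)\jb k^\sigma}.
\]
For each $y$ we have $|f|_6\le\norm{Mf}_{L^2_x}\le|f|_7$. The next lemma says that the weighted vorticity controls the unweighted velocity, and that most of the hydrostatic cancellation survives.

\begin{lemma}\label{lem:weight}
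Let $z\in V$, $w=\pa_yz$, $\psi=\int_0^yz$ and $W=Mw$. Then, for $\theta\ge0$,
\begin{align}
\norm\psi_{7+\theta}\le\norm z_{7+\theta}&\les\norm{\Lambda^\theta W},\label{velocity}\\
|(M\pa_x\psi,W)|&\les\norm{\Lambda^{2/5}W}^2 .\label{hydro}
\end{align}
\end{lemma}

\begin{proof}
The bound on $\psi$ is clear. For the rest we fix a frequency $k$, write $z,w,\psi$ for the Fourier coefficients, and set $n=\norm{mw}_{L^2(0,1)}$. If $k=0$, then $m=1$, so \eqref{velocity} is Poincar\'e's inequality, and this mode does not contribute to \eqref{hydro}.

Let $k\ne0$. Then $\psi''=w$ and $\psi(0)=\psi(1)=0$. Hardy's inequality and $d\le m$ give
\[
\norm z_{L^2}^2=-\int_0^1w\bar\psi\le\norm{dw}_{L^2}\norm{\psi/d}_{L^2}\les n\norm z_{L^2},
\]
which proves \eqref{velocity}. Next we claim that
\begin{equation}\label{pointwise}
m|z|\le n\ \text{ on }[0,1],\qquad |\psi|\le3\delta n\ \text{ on }\{d\le\delta\}.
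\end{equation}
Since $z$ has zero mean,
\[
z(y)=\int_0^yy'w(y')\,dy'-\int_y^1(1-y')w(y')\,dy' .
\]
For $y'<y$ we have $m(y)y'\le m(y')$. Indeed $y'\le2d(y')\le m(y')$ if $y'\le\frac12$, and $m$ is nonincreasing on $[\frac12,1]$. Symmetrically, $m(y)(1-y')\le m(y')$ for $y'>y$. The first claim follows.

The Green function $\min\{y,y'\}(1-\max\{y,y'\})$ of $-\pa_y^2$ is at most $\min\{d(y),d(y')\}$. So if $d(y)\le\delta$,
\[
|\psi(y)|\le n\,\Big\Vert\frac{\min\{\delta,d\}}m\Big\Vert_{L^2}\le n\,\Big\Vert\delta+\frac{\delta^2}{\delta^2+d}\Big\Vert_{L^2}\le3\delta n .
\]
Here we distinguished the cases $m=1$ and $m=(\delta^2+d)^2/\delta^2$, and used $d\ge\frac12\min\{y,1-y\}$. This proves \eqref{pointwise}.

Finally, integrate by parts. The term $ik\int m^2|\psi'|^2$ is purely imaginary, so
\[
\mathrm{Re}\int_0^1ik\,m^2\psi\bar w=-2\,\mathrm{Re}\int_0^1ik\,(\pa_ym)\,\psi\,m\bar z .
\]
The function $\pa_ym$ is supported in $\{d\le\delta\}$, and $\int_0^1|\pa_ym|\le2$. By \eqref{pointwise}, the right side has modulus at most $12|k|\delta n^2\le12\jb k^{4/5}n^2$. Multiplying by $\jb k^{14}e^{2a\jb k^\sigma}$ and summing over $k$ gives \eqref{hydro}.
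\end{proof}

\begin{lemma}\label{lem:comm}
Uniformly in $t$ and $y$, for functions $f,g$ of $x$,
\begin{align}
\norm{M(fg)}_{L^2_x}&\les\norm{Mf}_{L^2_x}\norm{Mg}_{L^2_x},\label{Mprod}\\
\norm{\Lambda^{-\sigma/2}[M,f]\pa_xg}_{L^2_x}&\les|f|_2\norm{\Lambda^{\sigma/2}Mg}_{L^2_x}+|g|_2\norm{Mf}_{L^2_x}.\label{Mcomm}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{mprop}, the function $\mu(\xi)=m(y,\xi)\jb\xi^7$ increases with $|\xi|$, and $\mu(3\xi)\les\mu(\xi)$. Let $k=j+l$. If $|l|\le2|j|$, then
\begin{equation}\label{case1}
M(k)+M(l)\les M(j)\,e^{a\jb l^\sigma}.
\end{equation}
This bound, its analogue with $j$ and $l$ exchanged, Young's inequality and \eqref{prod} give \eqref{Mprod}.

If $|l|>2|j|$, every $\xi$ between $l$ and $k$ satisfies $\jb\xi\approx\jb l$ and
\[
|\pa_\xi M(\xi)|\les\jb\xi^{\sigma-1}M(\xi)\les\jb l^{\sigma-1}M(l)\,e^{a\jb j^\sigma}.
\]
Therefore
\begin{equation}\label{case2}
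|M(k)-M(l)|\,|l|\les\jb k^{\sigma/2}\cdot\jb je^{a\jb j^\sigma}\cdot\jb l^{\sigma/2}M(l).
\end{equation}
The $k$-th coefficient of $[M,f]\pa_xg$ is $\sum_{j+l=k}(M(k)-M(l))\,il\,\hat f_j\hat g_l$. So \eqref{Mcomm} follows from \eqref{case1}, \eqref{case2}, Young's inequality and \eqref{prod}.
\end{proof}

\section{Estimates involving $M\omega$}\label{sec:main}

In this section $\eps\in[0,1]$, and $u$ is a regular solution of \eqref{HNSeps} on $[0,T]$. We write $b=\pa_y\omega$ and assume, for some $c_0\in(0,1]$ and $K>0$, that
\begin{equation}\label{assume}
c_0\le b\le1/c_0,\qquad \mathcal K_2(\omega)\le K .
\end{equation}
Let $z$ be a regular function; it will be either $u$ or the difference of two solutions. As before, $w=\pa_yz$, $\psi=\int_0^yz$ and $W=Mw$. We set
\[
D=\norm{\Lambda^{\sigma/2}W},\qquad Q=\norm{M\pa_yw},\qquad Y=\sup_y\norm{\Lambda^{1/5}W}_{L^2_x}.
\]
The restriction $\gamma\le5/4$ enters only through the inequality $\norm{\Lambda^{2/5}W}\le D$.

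\begin{proposition}\label{prop:main}
Given $c_0$, $K$ and $L$, there exist $\beta\ge1$ and $T_0\in(0,1]$ with the following property. Let $T\le T_0$, let $a(t)=a(0)-\beta t$ stay in $[0,a_0]$ on $[0,T]$, and assume \eqref{assume}. Suppose that
\begin{equation}\label{lin}
M(\pa_t-\pa_y^2-\eps\pa_x^2)w+u\pa_xW-b\,M\pa_x\psi=F,\qquad \pa_yw\vert_{y=0,1}=q,
\end{equation}
where, for some constant $g\ge0$,
\begin{equation}\label{Fq}
\norm{\Lambda^{-\sigma/2}F}\le L(D+Q),\qquad |q|_{32/5}\le L(D+Y)+g .
\end{equation}
Then
\[
\sup_{[0,T]}\norm W\le3c_0^{-1}\big(\norm{W(0)}+g\big).
\]
\end{proposition}

\begin{proof}
Constants $C$ may depend on $c_0,K,L,\gamma,a_0$, but not on $\beta$ or $\eps$. By \eqref{assume} and \eqref{trace}, the functions $u$, $b$ and $1/b$ are bounded in $H^2(\T)$, uniformly in $t$ and $y$. Since $|\jb k^\theta-\jb l^\theta|\le|k-l|$ for $\theta\in[0,1]$, it follows that for such $\theta$
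\begin{equation}\label{mult}
\norm{[\Lambda^\theta,1/b]f}_{L^2_x}\le C\norm f_{L^2_x},\qquad \norm{\Lambda^\theta(f/b)}_{L^2_x}\le C\norm{\Lambda^\theta f}_{L^2_x}.
\end{equation}
Let $M_y$ be the multiplier with symbol $\pa_yM$. By \eqref{mprop}, $|\pa_yM|\le2\jb k^{2/5}M$. Hence $\norm{M_yw}\le2D$ and $\norm{\pa_yW}\le Q+2D$. The inequality $\sup|f|^2\le\norm f_{L^2}^2+2\norm f_{L^2}\norm{f'}_{L^2}$ on $(0,1)$, applied to each mode of $W$, then gives
\begin{equation}\label{Y}
Y^2\le\norm{\Lambda^{1/5}W}^2+2\norm{\Lambda^{2/5}W}\,\norm{\pa_yW}\le5D^2+2DQ .
\end{equation}

We test \eqref{lin} against $W/b$. Note that $M\pa_tw=\pa_tW+\beta\Lambda^\sigma W$ and $M\pa_y^2w=\pa_y(M\pa_yw)-M_y\pa_yw$. With $E=\int_\Omega W^2/b$, we obtain
\begin{equation}\label{identity}
\frac12E'+\beta(\Lambda^\sigma W,W/b)+\int_\Omega\frac{(M\pa_yw)^2}b=T_1+\dots+T_5,
\end{equation}
where
\begin{gather*}
T_1=(M\pa_x\psi,W),\qquad T_2=\Big[\int_\T(Mq)\frac Wb\,dx\Big]_{y=0}^{y=1},\\
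T_3=\Big(M\pa_yw,\frac{W\pa_yb}{b^2}-\frac{M_yw}b\Big)-\Big(M_y\pa_yw,\frac Wb\Big),\\
T_4=-\frac12\int_\Omega\frac{W^2\pa_tb}{b^2},\qquad T_5=\Big(F-u\pa_xW+\eps\pa_x^2W,\frac Wb\Big).
\end{gather*}
The last term on the left of \eqref{identity} is at least $c_0Q^2$. By \eqref{mult},
\[
(\Lambda^\sigma W,W/b)\ge c_0D^2-CD\norm W\ge\tfrac12c_0D^2-CE .
\]

\smallskip\noindent{\bf The $T_1$ bound.} By \eqref{hydro}, $|T_1|\le CD^2$.

\smallskip\noindent{\bf The $T_2$ bound.} At the walls $M=\Lambda^{7-2/5}e^{a\Lambda^\sigma}$, so $\norm{\Lambda^{-1/5}Mq}_{L^2_x}=|q|_{32/5}$. By \eqref{mult} and \eqref{Fq},
\[
|T_2|\le C|q|_{32/5}\,Y\le C(D+Y)Y+\tfrac12g^2 .
\]

\smallskip\noindent{\bf The $T_3$ bound.} We have $\norm{W\pa_yb}\le Y\norm{\pa_yb}_{L^2_yL^\infty_x}\le CY$ and $\norm{M_yw}\le2D$. Moreover $\norm{\Lambda^{-2/5}M_y\pa_yw}\le2Q$, and $\norm{\Lambda^{2/5}(W/b)}\le CD$ by \eqref{mult}. Hence $|T_3|\le CQ(D+Y)$.

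\smallskip\noindent{\bf The $T_4$ bound.} Let $\kappa(t)=\norm{\pa_tb}_2/K$, so that $\int_0^T\kappa^2\le1$. Then
\[
|T_4|\le C\norm{\pa_tb}_{L^2_yL^\infty_x}\,Y\norm W\le CY^2+\tfrac12\kappa^2E .
\]

\smallskip\noindent{\bf The $T_5$ bound.} By \eqref{mult} and \eqref{Fq}, $|(F,W/b)|\le C(D+Q)D$. The other two terms add up to
\[
\frac12\int_\Omega W^2\pa_x(u/b)-\eps\int_\Omega\frac{(\pa_xW)^2}b-\eps\int_\Omega W\,\pa_xW\,\pa_x(1/b)\le C\norm W^2\le CD^2 .
\]

\smallskip\noindent{\bf Conclusion.} Altogether,
\[
\tfrac12E'+\tfrac12c_0\beta D^2+c_0Q^2\le C(D+Q)(D+Y)+CY^2+\tfrac12g^2+\tfrac12(C_1\beta+\kappa^2)E .
\]
By \eqref{Y} and Young's inequality, the first two terms on the right are at most $c_0Q^2+C_2D^2$. Choose $\beta=\max\{1,2C_2/c_0\}$ and $T_0=\min\{1,1/(C_1\beta)\}$. Then $E'\le g^2+(C_1\beta+\kappa^2)E$, and Gr\"onwall's lemma gives $E\le e^2(E(0)+g^2)$ on $[0,T]$. Since $c_0\norm W^2\le E\le c_0^{-1}\norm W^2$, the proposition follows.
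\end{proof}

\begin{corollary}[A priori bound]\label{cor:bound}
Given $c_0$ and $K$, there exist $\beta\ge1$ and $T_0\in(0,1]$ such that, if $T\le T_0$, $a(t)=a_0-\beta t\ge0$ and \eqref{assume} holds, then
\[
\sup_{[0,T]}\norm{M\omega}\le3c_0^{-1}\big(\norm{\omega(0)}_7+e^{a_0}|G|\big).
\]
\end{corollary}

\begin{proof}
Take $z=u$, so that $w=\omega$ and $v=-\pa_x\psi$. By \eqref{vorta}, equation \eqref{lin} holds with
\[
F=-[M,u]\pa_x\omega+[M,b]\pa_x\psi .
\]
The quantities $|u|_2$, $|\omega|_2$, $|b|_2$, $|\psi|_2$ are $\les K$ uniformly in $y$. So \eqref{Mcomm} and \eqref{velocity} give
\[
\norm{\Lambda^{-\sigma/2}F}\les K\big(D+\norm u_7+\norm\psi_{7+\sigma/2}+\norm{Mb}\big)\les K(D+Q).
\]
At the walls, $|\tilde\omega|_{32/5}\le\norm W_{L^2_x}\le Y$. Finally, by \eqref{prod} and \eqref{velocity},
\[
\Big|\pa_x\int_0^1u^2\,dy\Big|_{32/5}\les\norm u_1\norm u_{7+2/5}\les KD .
\]
In view of \eqref{vortb}, the bounds \eqref{Fq} hold with $g=e^{a_0}|G|$ and with $L$ depending only on $K$, $\gamma$ and $a_0$. Proposition~\ref{prop:main} applies.
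\end{proof}

\begin{corollary}[Uniqueness]\label{cor:unique}
Let $u,u'$ solve \eqref{HNS} on $[0,T]$ with the same datum, and be regular for some constant radius $a_*\in(0,a_0]$. If $\inf\pa_y^2u>0$, then $u=u'$.
\end{corollary}

\begin{proof}
Let $z=u'-u$. Subtracting the two systems \eqref{vort}, we obtain \eqref{lin} with
\[
F=-[M,u]\pa_xw+[M,b]\pa_x\psi-M(z\pa_x\omega'+v'\pa_yw),\qquad q=\tilde w\vert_{y=1}-\tilde w\vert_{y=0}-\pa_x\int_0^1(u+u')z\,dy .
\]
By Lemma~\ref{lem:comm}, for each $y$,
\[
\norm{\Lambda^{-\sigma/2}F}_{L^2_x}\les|u|_7\norm{\Lambda^{\sigma/2}W}_{L^2_x}+|b|_7|\psi|_{7+\sigma/2}+|\omega'|_8|z|_7+|v'|_7\norm{M\pa_yw}_{L^2_x}.
\]
In each product the first factor is bounded uniformly in $t$, $y$ and $a\le a_*$. Also
\[
|q|_{32/5}\les Y+\norm{u+u'}_{7+2/5}\norm z_{7+2/5}.
\]
By \eqref{velocity}, the bounds \eqref{Fq} hold with $g=0$. The constants $c_0,K,L$ can be chosen once for all subintervals of $[0,T]$ and all radii $a\le a_*$. If $z(t_0)=0$, Proposition~\ref{prop:main} with $a(t)=a_*-\beta(t-t_0)$ shows that $z$ vanishes for a further time $\min\{T_0,a_*/\beta\}$. Finitely many steps cover $[0,T]$.
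\end{proof}

\section{Estimates for $\pa_t\omega$ and persistence of convexity}\label{sec:dt}

The norm $\norm{M\omega}$ controls $\norm\omega_6$, while \eqref{assume} involves only the index $2$. We can therefore afford to lose four derivatives in $x$, and Lemma~\ref{lem:stokes} suffices to recover \eqref{assume}.

\begin{proposition}\label{prop:reg}
Let $\eps\in[0,1]$, $T\le1$ and $s\ge2$. Let $u$ solve \eqref{HNSeps} on $[0,T]$ with the datum $u_0$ of Theorem~\ref{thm}, and assume $\sup_{[0,T]}\norm\omega_{s+4}\le R$. Then
\[
\mathcal K_s(\omega)\le K,\qquad \norm{\pa_y^2u(t)-\pa_y^2u_0}_{L^\infty(\Omega)}\le Kt^{1/4},
\]
where $K$ depends on $R,s,u_0,G,\gamma,a_0$, but not on $\eps$, $T$ or the function $a(t)$.
\end{proposition}

\begin{proof}
Constants $C$ have the same dependence as $K$. Dots denote time derivatives, and $N=N(u,u)$. Consider
\[
\dot u_0:=P\big(\pa_y^2u_0-N(u_0,u_0)\big)+\eps\pa_x^2u_0-G\in\cH .
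\]
Condition \eqref{compat} says exactly that $\dot u_0$ vanishes at the walls. So $\dot u_0\in V$, and the regularity of $u_0$ gives $\norm{\pa_y\dot u_0}_{s+1}\le C$. We now apply \eqref{stokes} three times.

First, $\norm N_{s+3}\le C$ by \eqref{bilinear}. So \eqref{stokes} with $j=1$ gives $\int_0^T\norm{Su}_{s+3}^2\le C$, and then the equation gives
\[
\int_0^T\norm{\dot u}_{s+2}^2\le C .
\]

Second, since $N=\pa_x(u^2)+\pa_y(uv)$, we have $\dot N=2\pa_x(u\dot u)+\pa_y(\dot uv+u\dot v)$. Hence
\[
\norm{S^{-1/2}P\dot N}_{s+1}\les\norm{u\dot u}_{s+2}+\norm{\dot uv+u\dot v}_{s+1}\le C\norm{\dot u}_{s+2}.
\]
In particular the coefficients of $PN$ in the eigenbasis are absolutely continuous in time. Differentiating the corresponding ordinary differential equations, we see that $\dot u$ solves the problem of Lemma~\ref{lem:stokes} with force $-P\dot N$ and datum $\dot u_0$. So \eqref{stokes} with $j=0$ gives $\dot u(t)\in V$ for almost every $t$, and
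\[
\int_0^T\norm{\dot\omega}_{s+1}^2\le C .
\]

Third, $\dot N=N(\dot u,u)+N(u,\dot u)$, so $\norm{\dot N}_s\le C\norm{\dot\omega}_{s+1}$ by \eqref{bilinear}. Now \eqref{stokes} with $j=1$ gives
\[
\sup_{[0,T]}\norm{\dot\omega}_s^2+\int_0^T\norm{\pa_y\dot\omega}_s^2\le C .
\]

Since $a(t)$ is nonincreasing, integration in time yields $\norm{\pa_y\omega(t)-\pa_y^2u_0}_s\le Ct^{1/2}$. The identity
\[
\pa_y^2\omega=\dot\omega+u\pa_x\omega+v\pa_y\omega-\eps\pa_x^2\omega
\]
then gives $\norm{\pa_y^2\omega}_s\le C$. Thus $\mathcal K_s(\omega)\le C$. Finally, \eqref{trace} applied to $\pa_y\omega(t)-\pa_y^2u_0$ gives the $L^\infty$ bound.
\end{proof}

\section{Proof of Theorem~\ref{thm}}\label{sec:proof}

\noindent{\bf Choice of constants.} Choose $c_0\in(0,\frac12]$ with $2c_0\le\pa_y^2u_0\le1/(2c_0)$. Let
\[
R=4c_0^{-1}\big(\norm{\pa_yu_0}_7+e^{a_0}|G|\big),
\]
the norm being taken at radius $a_0$. Take $K$ from Proposition~\ref{prop:reg} with $s=2$, and then $\beta$ and $T_0$ from Corollary~\ref{cor:bound}. Set
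\[
a(t)=a_0-\beta t,\qquad T=\min\big\{T_0,\ (a_0-a_1)/\beta,\ (c_0/K)^4\big\}.
\]
None of these depends on $\eps$.

\medskip\noindent{\bf Approximate solutions.} Fix $\eps\in(0,1]$. By Lemma~\ref{lem:stokes}, the solution of the linear problem satisfies
\[
Z_s(z(t))^2\le C_{\eps,s}\Big(Z_s(z(0))^2+\int_0^t\norm f_s^2\Big).
\]
Together with \eqref{bilinear}, this shows that the Picard iteration for \eqref{HNSeps} contracts in the norm $\sup_tZ_1$, on a time interval depending only on $\eps$, $G$ and a bound for $Z_1(u_0)$. Since \eqref{bilinear} is linear in $Z_s$, Gr\"onwall's lemma bounds the iterates in every $Z_s$ on the same interval. We obtain a solution $u^\eps$ that can be continued within $[0,T]$, with every $Z_s$ bounded, as long as $Z_1(u^\eps)$ stays bounded. By Proposition~\ref{prop:reg} it is regular on compact subintervals of its interval of existence. In particular $\norm{M\omega^\eps}$ is continuous in time, and it is at most $R/4$ initially.

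\medskip\noindent{\bf Uniform bounds.} Suppose that $u^\eps$ exists and satisfies $\norm{M\omega^\eps}\le R$ on $[0,T']$, where $T'\le T$. Then $\norm{\omega^\eps}_6\le R$ there. Proposition~\ref{prop:reg} gives $\mathcal K_2(\omega^\eps)\le K$ and $|\pa_y^2u^\eps-\pa_y^2u_0|\le c_0$, so that \eqref{assume} holds. Corollary~\ref{cor:bound} then improves the bound to $\norm{M\omega^\eps}\le3R/4$. Since $Z_1(u^\eps)\les\norm{M\omega^\eps}$, a continuity argument shows that $u^\eps$ exists on all of $[0,T]$, with
\[
\mathcal K_2(\omega^\eps)\le K,\qquad \pa_y^2u^\eps\ge c_0 .
\]

\medskip\noindent{\bf Existence.} The family $u^\eps$ is bounded in $L^\infty(0,T;H^2(\Omega))$ and uniformly Lipschitz in time with values in $H^1(\Omega)$. By the Arzel\`a-Ascoli theorem, it converges in $C([0,T];H^1(\Omega))$ along a sequence $\eps\to0$. The nonlinear term then converges in $L^1(\Omega)$, so the limit $u$ solves \eqref{HNS} with datum $u_0$. By weak lower semicontinuity, $\norm{\pa_yu}_2+\norm{\pa_y^3u}_2\le K$ on $[0,T]$, and also $\pa_y^2u\ge c_0$. Since $a(t)\ge a_1=\gamma\tau_1^\sigma$, the first inequality in \eqref{compare} gives \eqref{concl}.

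\medskip\noindent{\bf Uniqueness.} Let $u'$ be a solution with the same datum and with $\sup_{[0,T]}\norm{\pa_yu'}_{\gamma,\tau}<\infty$. Fix a constant radius $0<a_*<\min\{a_1,\gamma\tau^\sigma\}$. By \eqref{compare}, the norms $\norm{\pa_yu}_s$ and $\norm{\pa_yu'}_s$ at this radius are bounded on $[0,T]$ for every $s$. By Proposition~\ref{prop:reg}, both solutions are regular. Corollary~\ref{cor:unique} gives $u'=u$. \qed

\end{document}
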